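\documentclass[envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\Pl}[1]{\ensuremath{\mathcal{P}_{#1}}}
\newcommand{\opp}{\bar{\imath}}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Mon}{\mathsf{Mon}}
\newcommand{\Wait}{\mathsf{Wait}}
\newcommand{\Round}{\mathsf{Round}}
\newcommand{\Solve}{\mathsf{Solve}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}

\title{A short proof that games with ordered
\texorpdfstring{$\omega$}{omega}-regular objectives\\ are fixed parameter tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In an ordered game, a preorder ranks plays by the objectives they satisfy, and
the threshold problem asks whether Player~1 can guarantee a given rank.
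Bruy\`ere, Hautem and Raskin showed that this problem is in $\FPT$ for all
monotonic preorders and nine classical types of $\omega$-regular objectives.
Their proof rests on the algorithm of Calude et al.\ for parity games and on
Horn's algorithm for explicit Muller games. We give a complete proof that
assumes only the basic properties of attractors. Its core is a recursive monitor
that halts on every losing play, but cannot halt on a path without losing cycles
before it has seen $2^\ell$ distinct vertices. This turns any Boolean
combination of B\"uchi objectives directly into a small safety game. Explicit
Muller objectives are handled by a short minimality argument.
\end{abstract}

\section{Introduction}

A reactive system that faces a hostile environment is commonly modelled as a
player in a zero-sum game on a graph. When the system has objectives
$\Omega_1,\dots,\Omega_n$ that cannot all be enforced, one records those that a
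play satisfies in a payoff from $\{0,1\}^n$, and compares payoffs with a
preorder~\cite{BBMU}. The threshold problem asks whether the system can guarantee
a payoff at least as good as a given one. The main theorem of Bruy\`ere, Hautem
and Raskin~\cite{BHR} is that this problem is fixed parameter tractable, the
parameters being the number of objectives and their numbers of pairs or labels.

The difficulty lies in two places. The first is to solve a game whose winner
depends on which of $m$ sets are visited infinitely often, in time polynomial in
the graph with a degree independent of $m$. In~\cite{BHR} such a game is reduced
to a Muller game, which~\cite{CJKLS} reduces to a parity game and then solves by
a quasipolynomial algorithm. The second is to solve explicit Muller games, where
the number of sets is not a parameter. For this, \cite{BHR} quotes~\cite{Horn}.

\medskip\noindent{\bf Contributions.~}
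We reprove the theorem (Theorem~\ref{thm:main}) without assuming either result.
\begin{enumerate}
\item We define a deterministic monitor directly from the winning condition. It
is analysed in one lemma (Lemma~\ref{lem:monitor}), whose key step is that two
pieces of a path must be vertex-disjoint if a common vertex would close a losing
cycle. There is no reduction to parity games, and there are no Zielonka trees,
tree embeddings or progress measures.
\item We solve explicit Muller games in polynomial time by observing that every
minimal non-empty dominion of Player~1 is one of the listed sets
(Lemma~\ref{lem:minimal}).
\end{enumerate}
Both parts use the classical finite-memory determinacy of Muller games, whose
short proof we include. The argument does not need the preorder to be monotonic.

\medskip\noindent{\bf Related work.~}
The usual route to the first result goes through latest appearance
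records~\cite{GH} and a parity algorithm, either that of~\cite{CJKLS}, which has
a short correctness proof in~\cite{GI}, or one based on universal
trees~\cite{JL,CDFJLP}. Polynomial algorithms for parity games have recently been
obtained from a price search due to OpenAI, see~\cite{Fearnley,Comin}. They can
replace the last step but are much more involved. Direct algorithms are known for
Rabin games~\cite{MST}. The closest work is that of Hausmann, Jurdzi\'nski and
Piterman~\cite{HJP}, who treat all Boolean combinations of B\"uchi objectives by
combining Zielonka trees with universal trees, both in a rank-lifting algorithm
and in a recursive one. Their best running time is better than ours. Our aim is
only a simpler proof.

Our monitor is assembled from known ideas. Reducing to a safety game by means of
a separating automaton is due to Boja\'nczyk and Czerwi\'nski~\cite{BC}. The
recursion ``half the size, fewer colours, half the size'' is that of the universal
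trees of Jurdzi\'nski and Lazi\'c~\cite{JL}. For parity conditions it also shapes
separating automata~\cite{CDFJLP,GoG} and recursive algorithms~\cite{LPSW}.
Doubling a count of vertices across disjoint subgraphs recalls Lehtinen's
analysis of register games~\cite{Lehtinen}. Waiting for the colours in turn comes
from McNaughton and Zielonka~\cite{McN,Zie}, and an earlier reduction of Muller
games to safety games, of size factorial in the graph, is in~\cite{NRZ}. What we
add is the combination for arbitrary conditions and its direct analysis.

Horn's algorithm~\cite{Horn} processes the listed sets by increasing size, as ours
does, but it modifies the graph along the way. Liang et al.~\cite{LKTX} found a
flaw in its correctness proof and supplied a new one. Dynamic programming over
subarenas is used for Muller games in~\cite{LKX}.

\medskip\noindent{\bf Structure of the paper.~}
Section~\ref{sec:prelim} gives the definitions and proves the classical facts that
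we need. Section~\ref{sec:fpt} states the theorem, treats the two kinds of games
above, and derives the theorem from them.

\section{Preliminaries}\label{sec:prelim}

\paragraph{\bf Game structures and strategies.}
A \emph{game structure} $G=(V_1,V_2,E)$ is a finite directed graph on
$V=V_1\uplus V_2$ in which every vertex has a successor. Player \Pl{i} chooses the
next vertex at $V_i$, and his opponent is written \Pl{\opp}. A \emph{play} $\pi$
is an infinite path, and $\Inf(\pi)$ is the set of vertices it visits infinitely
often. An \emph{objective} is a set of plays; these are won by \Pl1 and all others
by \Pl2. A \emph{strategy} chooses a player's moves as a function of the history,
and it wins from $v$ if the player wins all plays from $v$ consistent with it. A
strategy has \emph{memory} $M$ if it is given by a machine with $M$ states, whose
move and next state depend only on its current state and the current vertex.

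\paragraph{\bf Objectives.}
For $U\subseteq V$, the \emph{reachability}, \emph{safety}, \emph{B\"uchi} and
\emph{co-B\"uchi} objectives require, respectively, that $U$ be visited, that
$V\setminus U$ be never visited, that $\Inf(\pi)\cap U\neq\emptyset$, and that
$\Inf(\pi)\subseteq U$. Given $k$ pairs $(E_j,F_j)$ of vertex sets, the
\emph{Rabin} objective requires that for some $j$ the set $\Inf(\pi)$ meet $F_j$
and miss $E_j$; the \emph{Streett} objective is its complement. Given a labelling
$p\colon V\to\{0,\dots,d-1\}$, the \emph{parity} objective requires that
$\min p(\Inf(\pi))$ be even, and a \emph{Muller} objective that $p(\Inf(\pi))$
belong to a given family. An \emph{explicit Muller} objective requires that
$\Inf(\pi)$ belong to a listed family $\F\subseteq 2^V$.

In a \emph{Boolean B\"uchi} (or Emerson--Lei) game, every vertex carries a possibly
empty subset of a set $\Gamma$ of $m$ \emph{colours}, and a table declares each
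subset of $\Gamma$ \emph{good} or \emph{bad}. An infinite sequence of vertices is
good or bad according to the set of colours that occur in it infinitely often.
Player \Pl1 wins the good plays.

\paragraph{\bf Ordered games.}
An \emph{ordered game} consists of $G$, objectives $\Omega_1,\dots,\Omega_n$ of one
of the nine types in the first paragraph on objectives, and a preorder $\precsim$
on $\{0,1\}^n$. In~\cite{BHR} the preorder is \emph{monotonic}: changing a $0$ to a
$1$ gives a vector that is at least as good. The \emph{payoff} of a play has
$i$th bit $1$ exactly when the play lies in $\Omega_i$.

\begin{problem}
The \emph{threshold problem} asks, for an ordered game, a vertex $v_0$ and
$\mu\in\{0,1\}^n$, whether \Pl1 can force from $v_0$ a payoff in the set
$P=\{\nu\mid\mu\precsim\nu\}$.
\end{problem}

The parameters are $n$, the numbers $k_i$ of pairs for Rabin and Streett
objectives, and the numbers $d_i$ of labels for parity and Muller objectives. The
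problem is in $\FPT$ if it can be solved in time polynomial in the input, times a
computable function of the parameters. The preorder is used only to list $P$, by
$2^n$ comparisons. We assume, as is implicit in~\cite{BHR}, that these fit in such
a time bound, and we leave them out of the running times.

\paragraph{\bf Useful results on games with a single objective.}
The rest of this section is classical~\cite{GH,McN,Zie,DJW}. Fix a Boolean B\"uchi
game. Removing a finite prefix of a play does not change its winner.

A \emph{subarena} is a possibly empty set $S\subseteq V$ in which every vertex has
a successor. We say that \Pl{i} \emph{wins $S$} if, in the game restricted to $S$,
he wins from every vertex. He wins $S$ \emph{with memory $M$} if one machine with
at most $M$ states does so from every vertex and every initial state. A subarena
$T\subseteq S$ is a \emph{trap for \Pl{i}} in $S$ if no edge leads from $T\cap V_i$
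to $S\setminus T$. A \emph{dominion of \Pl{i}} in $S$ is a trap for \Pl{\opp} in
$S$ that \Pl{i} wins. Directly from the definitions,
\begin{equation}\label{eq:trap}
\text{if $T$ is a trap for \Pl{\opp} in $S$, every dominion of \Pl{i} in $T$ is
a dominion of \Pl{i} in $S$.}
\end{equation}
The \emph{attractor} of $X$ for \Pl{i} in $S$ is the set of vertices from which he
can force a visit to $X$ in the game restricted to $S$. It is computable in linear
time, which solves safety games, and a memoryless strategy forces the visit. Its
complement in $S$, written $S\ominus_i X$, is a trap for \Pl{i} in $S$.

\begin{lemma}\label{lem:glue}
Let $S$ be a subarena.
\begin{enumerate}
\item[(a)] Let $D$ be a dominion of \Pl{i} in $S$, and $D'$ a dominion of \Pl{i}
in $S'=S\ominus_i D$. Then $(S\setminus S')\cup D'$ is a dominion of \Pl{i} in $S$.
If $D$ and $D'$ are won with memory $M$, so is this set.
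\item[(b)] Suppose that \Pl{i} wins every play in $S$ that visits each of
$X_1,\dots,X_r$ infinitely often, where $r\ge1$. Then he wins $S$ if and only if
he wins every $S\ominus_i X_t$. If these are won with memory $M$, then $S$ is won
with memory $rM$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The opponent cannot leave the attractor $S\setminus S'$, and can leave $D'$ only
by entering it. Let \Pl{i} use his strategies on $D$ and $D'$, with a common set of
states, and move towards $D$ on the rest of the attractor. Every play then stays in
$D'$ or eventually stays in $D$, so he wins it.

(b) A winning strategy in $S$ also wins in any trap for \Pl{i}, which gives one
direction. Conversely, \Pl{i} keeps an index $t$. On $X_t$ he advances it
cyclically and makes any move in $S$. On the rest of the attractor of $X_t$ he
moves towards $X_t$. On $S\ominus_i X_t$ he uses his winning strategy there. If the
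index advances infinitely often, he wins by assumption. If it stabilises at $t$, the
play eventually stays in $S\ominus_i X_t$, and he wins again.
\qed\end{proof}

\begin{proposition}\label{prop:memory}
Every subarena $S$ in which at most $j$ colours occur splits into a dominion of
\Pl1 and a dominion of \Pl2, each won with memory $j!$.
\end{proposition}

\begin{proof}
We use induction on $|S|$. Let $C$ be the set of colours in $S$, and let \Pl{i} be
\Pl1 if $C$ is good and \Pl2 otherwise. If $C=\emptyset$, he wins all plays in $S$.
Otherwise, for $c\in C$, let $U_c$ be the set of vertices carrying $c$. The
subarena $S\ominus_i U_c$ is smaller than $S$ and has at most $j-1$ colours, so it
splits by induction. If the part of \Pl{\opp} is empty for every $c$, then \Pl{i}
wins $S$ with memory $|C|\cdot(j-1)!\le j!$ by Lemma~\ref{lem:glue}(b). If not, one
of these parts is a non-empty dominion $D$ of \Pl{\opp} in $S$,
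by~\eqref{eq:trap}. Split $S\ominus_{\opp}D$ by induction, and conclude by
Lemma~\ref{lem:glue}(a) for \Pl{\opp} and by~\eqref{eq:trap} for \Pl{i}.
\qed\end{proof}

Giving each vertex its own colour shows that these facts apply to explicit Muller
games too.

\section{Fixed parameter complexity of ordered
\texorpdfstring{$\omega$}{omega}-regular games}\label{sec:fpt}

\begin{theorem}[\cite{BHR}]\label{thm:main}
For each of the types reachability, safety, B\"uchi, co-B\"uchi, explicit Muller,
Rabin, Streett, parity and Muller, the threshold problem for ordered games of that
type is in $\FPT$.
\end{theorem}

Table~\ref{tab:times} lists the running times that our proof gives. We first solve
Boolean B\"uchi games and explicit Muller games, and then express the threshold
problem as one or the other.

\begin{table}
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
~Objectives & ~Parameters & ~Running time\\
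\hline\hline
~Reachability, safety~ & ~$n$ & ~$O(8^n g(n)\cdot|V|^2|E|)$\\
~B\"uchi, co-B\"uchi & ~$n$ & ~$O(g(n)\cdot|V|^2|E|)$\\
~Rabin, Streett & ~$n,k_1,\dots,k_n$~ & ~$O(g(2\sum_i k_i)\cdot|V|^2|E|)$~\\
~Parity, Muller & ~$n,d_1,\dots,d_n$ & ~$O(g(\sum_i d_i)\cdot|V|^2|E|)$\\
~Explicit Muller & ~$n$ & ~$O((\sum_i|\F_i|)^2\cdot|V|^2|E|)$\\
\hline
\end{tabular}
\medskip
\caption{Running times for the threshold problem, where $g(m)=8^m(m!)^3$.}
\label{tab:times}
\end{table}

\paragraph{\bf A monitor for Boolean B\"uchi objectives.}
For $C\subseteq\Gamma$ and $\ell\ge0$ we define a deterministic procedure
$\Mon(C,\ell)$. It reads, one at a time, vertices whose colours all lie in $C$. It
looks only at their colours, and it may halt. The monitor $\Mon(C,0)$ reads one
vertex and halts. For $\ell\ge1$ we set
\[
\Mon(C,\ell)=
\begin{cases}
\Round;\ \Round;\ \Round;\ \dots & \text{if $C$ is good,}\\
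\Mon(C,\ell-1);\ \Round;\ \Mon(C,\ell-1) & \text{if $C$ is bad.}
\end{cases}
\]
A semicolon means that the next step starts when the previous one ends, and the
monitor halts when its last step ends. A $\Round$ performs the following step once
for each $c\in C$, in a fixed order.
\begin{quote}
$\Wait(c)$: pass the incoming vertices to a fresh copy of
$\Mon(C\setminus\{c\},\ell)$ until a vertex carrying $c$ arrives. That vertex is
consumed without being passed on, and it ends the step. If the copy halts before
then, $\Mon(C,\ell)$ halts at once; we call this a \emph{timeout}.
\end{quote}
When $C=\emptyset$ a round reads nothing. If moreover $\emptyset$ is good and
$\ell\ge1$, the definition is taken to mean that the monitor reads forever.

\begin{example}
Take a single colour $c$ and $\ell\ge1$. For the B\"uchi condition, $\emptyset$ is
bad and $\{c\}$ is good. Then $\Mon(\emptyset,\ell)$ counts $2^\ell$ vertices, and
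$\Mon(\{c\},\ell)$ halts when $2^\ell$ consecutive vertices miss $c$. For the
opposite condition there are no timeouts, and $\Mon(\{c\},\ell)$ halts after
waiting for $c$ a total of $2^\ell-1$ times.
\end{example}

A \emph{cycle} is a closed walk of positive length, not necessarily simple. It is
good or bad according to the set of colours that occur on it.

\begin{lemma}\label{lem:monitor}
Let $j=|C|$. On inputs whose colours lie in $C$, the monitor $\Mon(C,\ell)$ has the
following properties.
\begin{enumerate}
\item[(a)] It halts on every bad infinite sequence.
\item[(b)] If it halts after reading a path $\rho$ of a coloured graph without bad
cycles, then $\rho$ contains at least $2^\ell$ distinct vertices.
\item[(c)] It is a finite automaton with at most $j!\,2^j4^\ell$ states besides the
halting state.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $j+\ell$. All three claims are clear for $\ell=0$, so let
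$\ell\ge1$.

(a) Suffixes of a bad sequence are bad. Hence no $\Wait(c)$ lasts forever: if $c$
never arrives, the inner copy halts by induction. If $C$ is bad, the two calls to
$\Mon(C,\ell-1)$ also end by induction, so the monitor halts. If $C$ is good, the
colours that occur infinitely often form a proper subset of $C$, so some $c\in C$
occurs only finitely often. Every completed round contains $c$. Thus only finitely
many rounds are completed, and a timeout occurs.

(b) If the monitor halts by a timeout, then some $\Mon(C\setminus\{c\},\ell)$ has
halted on a factor of $\rho$, and induction applies. Otherwise $C$ is bad and
$\rho=\rho_1\tau\rho_2$, where $\Mon(C,\ell-1)$ halts on each of $\rho_1,\rho_2$,
and the completed round $\tau$ contains every colour of $C$. By induction, $\rho_1$
and $\rho_2$ each contain at least $2^{\ell-1}$ distinct vertices. A vertex common
to both would close a cycle through $\tau$ whose set of colours is exactly $C$,
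which is bad. So $\rho_1$ and $\rho_2$ are vertex-disjoint, and $\rho$ contains at
least $2^\ell$ distinct vertices.

(c) A state specifies which call is running and the state of that call; rounds are
not counted. There are at most two calls to $\Mon(C,\ell-1)$, and one call to each
$\Mon(C\setminus\{c\},\ell)$. For $j\ge1$ the number of states is therefore at most
\[
2\cdot j!\,2^j4^{\ell-1}+j\cdot(j-1)!\,2^{j-1}4^\ell=j!\,2^j4^\ell .
\]
For $j=0$ it is at most $2\cdot4^{\ell-1}$.
\qed\end{proof}

\begin{proposition}\label{prop:boolean}
Boolean B\"uchi games with $m$ colours can be solved in time
$O(g(m)\cdot|V|^2|E|)$, where $g(m)=8^m(m!)^3$.
\end{proposition}

\begin{proof}
Let $\ell$ be least with $2^\ell>m!\,|V|$. We claim that \Pl1 wins from $v_0$ if
and only if he can prevent $\Mon(\Gamma,\ell)$, run on the play, from ever halting.

If he can prevent it, all resulting plays are good by Lemma~\ref{lem:monitor}(a).
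Conversely, suppose that he wins from $v_0$. By Proposition~\ref{prop:memory} he
does so with memory $m!$. Let $H$ be the graph of the pairs (vertex, memory state)
reachable under this strategy, with the moves consistent with it as edges, and
with colours inherited from $G$. It has no bad cycle, since \Pl2 could reach such a
cycle and repeat it forever. Every history consistent with the strategy lifts to a
path of $H$ with the same colours, and $H$ has fewer than $2^\ell$ vertices. By
Lemma~\ref{lem:monitor}(b), the monitor never halts. This proves the claim.

It remains to solve a safety game on the product of $G$ and the monitor. Since
$2^\ell\le2\,m!\,|V|$, the monitor has $O(2^m(m!)^3|V|^2)$ states by
Lemma~\ref{lem:monitor}(c), so the product has $O(2^m(m!)^3|V|^2|E|)$ edges. The
transition tables of all $\Mon(C,\ell')$ with $\ell'\le\ell$, over at most $2^m$
letters, are built bottom-up by copying the tables of their calls. This takes time
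$O(\sum_{\ell'\le\ell}2^m\cdot2^m\cdot m!\,2^m4^{\ell'})=O(g(m)|V|^2)$.
\qed\end{proof}

\paragraph{\bf Explicit Muller games.}
Fix an explicit Muller game with family $\F$. Let $\W$ consist of the members of
$\F$ that are non-empty subarenas won by \Pl1.

\begin{lemma}\label{lem:minimal}
If \Pl2 does not win the subarena $S$, then some member of $\W$ is a trap for \Pl2
in $S$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:memory}, \Pl1 has a non-empty dominion in $S$. Let $D$ be
a minimal one. It suffices to show that $D\in\F$. If not, \Pl2 wins every play in
$D$ that visits all vertices of $D$ infinitely often. He does not win $D$, so by
Lemma~\ref{lem:glue}(b) he does not win $D\ominus_2\{v\}$ for some $v\in D$. Then
\Pl1 has a non-empty dominion in $D\ominus_2\{v\}$. By~\eqref{eq:trap}, applied
twice, it is a dominion in $S$, and it is smaller than $D$. This is a
contradiction.
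\qed\end{proof}

\begin{proposition}\label{prop:explicit}
Explicit Muller games with a non-empty family $\F$ can be solved in time
$O(|\F|^2|V|^2|E|)$.
\end{proposition}

\begin{proof}
For a subarena $S$, the procedure $\Solve(S)$ replaces $S$ by $S\ominus_1F$ as long
as some $F\in\W$ is a trap for \Pl2 in $S$. Player \Pl2 wins what remains, by
Lemma~\ref{lem:minimal}. By Lemma~\ref{lem:glue}(a) and~\eqref{eq:trap}, the removed
vertices form a dominion of \Pl1 in the original $S$, and the remaining ones a
dominion of \Pl2. So the procedure solves the game on $S$. It consults only the
members of $\W$ contained in $S$, and it takes time $O(|V|\cdot|\F||E|)$.

We compute $\W$ by going through $\F$ in order of increasing size. By
Lemma~\ref{lem:glue}(b), a non-empty subarena $F\in\F$ belongs to $\W$ if and only
if \Pl1 wins $F\ominus_1\{v\}$ for every $v\in F$. These subarenas are smaller than
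$F$, so $\Solve$ decides this from the part of $\W$ already known. Finally we call
$\Solve(V)$. There are at most $|\F||V|+1$ calls in all.
\qed\end{proof}

\paragraph{\bf Proof of Theorem~\ref{thm:main}.}
Recall that \Pl1 wants a payoff in $P$. There are three cases.
\begin{itemize}
\item \emph{B\"uchi, co-B\"uchi, Rabin, Streett, parity and Muller objectives.}
Introduce one colour for each set mentioned by an objective: $U$ for B\"uchi,
$V\setminus U$ for co-B\"uchi, both sets of each pair for Rabin and Streett, and
each label class for parity and Muller. The number $m$ of colours is $n$,
$2\sum_ik_i$ or $\sum_id_i$. The set of colours that a play sees infinitely often
determines its payoff. Declare that set good when the payoff is in $P$ (sets that
no play can realise are declared arbitrarily), and apply
Proposition~\ref{prop:boolean}.

\item \emph{Reachability and safety objectives.} Let $U_i$ be the set defining
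$\Omega_i$. As in~\cite{FH,BHR}, record with the current vertex the set $I$ of
indices $i$ such that $U_i$ (for safety, $V\setminus U_i$) has been visited so far.
This multiplies $|V|$ and $|E|$ by $2^n$. Give the vertex $(v,I)$ the colours in
$I$. As $I$ only grows, the colours seen infinitely often form its final value,
which determines the payoff. Apply Proposition~\ref{prop:boolean} with $m=n$.

\item \emph{Explicit Muller objectives} with families $\F_1,\dots,\F_n$. Let \Pl{j}
be the player who loses the plays of payoff $0^n$. Every play $\pi$ that he wins has
$\Inf(\pi)\in\bigcup_i\F_i$, and $\Inf(\pi)$ determines the payoff. His objective
is thus explicit Muller, for the family $\F$ of those sets in $\bigcup_i\F_i$ whose
payoff he wins. If $\F$ is empty he loses. Otherwise apply
Proposition~\ref{prop:explicit}, exchanging the players if $j=2$.
\end{itemize}
This gives the bounds of Table~\ref{tab:times}. By Proposition~\ref{prop:memory} all
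these games are determined, so we also decide whether \Pl2 can force a payoff
outside $P$.
\qed

\begin{remark}
The theorem is accompanied in~\cite{BHR} by explicit running times, and none of
them is lost. For Rabin, Streett, parity and Muller objectives they are doubly
exponential in $m$, times $|V|^5$, and Table~\ref{tab:times} improves on them. The
others follow as in~\cite{BHR}. Let $\precsim$ be monotonic, let $0^n\notin P$
(otherwise all plays are winning), and let $P$ have $s$ minimal elements for
inclusion.
\begin{itemize}
\item For explicit Muller objectives, $|\F|\le s\max_i|\F_i|$ in
Proposition~\ref{prop:explicit}.
\item For reachability and safety, solve the layers $V\times\{I\}$ by decreasing
$|I|$. The player who loses by staying in a layer must force an exit that he wins.
This is one attractor per layer, so the total time is $O(2^n(|V|+|E|))$.
\item Conjunctions of $t$ B\"uchi objectives can be solved in time
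$O(t|V|^2)$~\cite{CDHL}, and a union of B\"uchi objectives is a B\"uchi objective.
For ordered B\"uchi games this applies to \Pl1, with $t$ the number of clauses in a
monotone conjunctive normal form of $P$. For ordered co-B\"uchi games it applies to
\Pl2, with $t=s$.
\end{itemize}
\end{remark}

\section{Conclusion}

The fixed parameter tractability of ordered $\omega$-regular games follows from
classical finite-memory determinacy and two short lemmas. The degree of the
polynomial is independent of the parameters because the monitor's states can be
counted by a recurrence in which doubling the number of vertices to be detected
costs two recursive calls, while removing a colour costs a number of calls that
does not depend on the graph. We have not tried to optimise the running time, for
which we refer to~\cite{MST,HJP}.

\end{document}
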